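\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}_\mu}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Discrete Incremental Voting: A Short Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discrete incremental voting, each vertex of a graph holds an opinion in $\{1,\dots,k\}$ and repeatedly moves it one unit towards the opinion of a random neighbour. Cooper, Radzik and Shiraga proved that on $K_n$ and $G_{n,p}$ the process rounds the initial average $c$. If $i\le c<i+1$, then $i$ wins with probability $i+1-c+o(1)$ and $i+1$ wins with probability $c-i+o(1)$.

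Existing proofs follow the process while opinions die out. We give a short proof which does not need any opinion to die out. The average of a convex function of the opinions is a supermartingale, so one first-moment estimate at one early step controls the final outcome. The same argument treats synchronous and asynchronous voting. It applies to every almost regular graph with second absolute eigenvalue $o(1)$, for $k=o(n/\log n)$. We also give self-contained proofs of the completion times on $K_n$ and $G_{n,p}$.
\end{abstract}

\section{Introduction}

\paragraph{Background on pull voting.}
In pull voting, vertices reach consensus by copying the opinions of random neighbours. An opinion wins with probability proportional to the total degree of its initial supporters \cite{HP}, and the time to consensus is well studied \cite{BGKM,CEOR,CR}. Cooper, Radzik and Shiraga \cite{CRS} introduced a version for integer opinions, in which a vertex takes only one step towards the value it observes. Their main result is that on complete graphs and random graphs this rule computes the average opinion, rounded at random to an adjacent integer. The purpose of this paper is to give a simpler proof.

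\paragraph{Discrete incremental voting: The process.}
Let $G=(V,E)$ be a connected graph on $n$ vertices, with degrees $d(v)$ summing to $2m$. At step $t$, vertex $v$ holds an opinion $X_v(t)\in\{1,\dots,k\}$, where $k\ge2$. When $v$ \emph{chooses} a neighbour $w$, its opinion becomes
\[
X_v'=X_v+\operatorname{sgn}(X_w-X_v).
\]
In the \emph{synchronous vertex process}, all vertices choose uniformly random neighbours, independently and simultaneously. In the \emph{asynchronous vertex process}, a single uniformly random vertex does so. In the \emph{asynchronous edge process}, a uniformly random ordered pair $(v,w)$ of adjacent vertices is drawn, and $v$ chooses $w$.

To each process we attach vertex weights $\mu_v$, which sum to $1$, and a rate $h$.
\begin{center}
\begin{tabular}{lccc}
Process & $\Pr(v\text{ chooses }w)$, $vw\in E$ & $\mu_v$ & $h$\\ \hline
synchronous vertex & $1/d(v)$ & $d(v)/2m$ & $1$\\
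asynchronous vertex & $1/(n\,d(v))$ & $d(v)/2m$ & $1/n$\\
asynchronous edge & $1/2m$ & $1/n$ & $1/n$
\end{tabular}
\end{center}
On $K_n$ we allow either convention as to whether a vertex may choose itself. A loop adds $1$ to the degree.

An asynchronous process reaches consensus almost surely. Indeed, until consensus some vertex can lower its opinion, so consensus is reachable from every state. For the synchronous process on $K_n$, almost sure consensus follows from Lemma~\ref{lem:time}.

\paragraph{Discrete incremental voting: Main results.}
We say that the process \emph{rounds $c$} if, for $i=\lfloor c\rfloor$,
\begin{equation}\label{eq:round}
\Pr(i\text{ wins})=i+1-c+o(1),\qquad \Pr(i+1\text{ wins})=c-i+o(1),
\end{equation}
uniformly over the initial opinions. Equivalently, $\Pr(j\text{ wins})=(1-|c-j|)_+ +o(1)$ uniformly in $j$. So the property is unaffected by changing $c$ by $o(1)$, and $j$ wins w.h.p.\ if $c=j+o(1)$. For a fixed non-integer $c$ it gives $\Pr(i\text{ wins})\sim i+1-c$ and $\Pr(i+1\text{ wins})\sim c-i$.\footnote{In \cite{CRS} the conclusion is written with $\sim$, and the integer case as $c=i(1+o(1))$. If $c$ varies with $n$, these errors must be read additively, as they are in \cite[Theorem 2.4]{BCGHR}. For unbounded $i$, the condition $c=i(1+o(1))$ would allow every vertex to hold $i+1$. Also, if $(n+1)/2$ vertices of $K_n$ hold $i+1$ and the rest hold $i-1$, then $c-i=1/n$, but the fluctuation of the average in the first synchronous step already gives $i+1$ a winning probability of $\Omega(n^{-1/2})$.}

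The next two theorems are Theorems 1 and 2 of \cite{CRS}. The first is stated there for $k=o(n/\log^2n)$.

\begin{theorem}\label{th:Kn}
{\sc Synchronous voting on $K_n$.}
Let $k=o(n/\log n)$, and let $c=\frac1n\sum_vX_v(0)$.
\begin{enumerate}[(i)]
\item The process rounds $c$.
\item W.h.p.\ at most three consecutive opinions are left after $O(k\log n)$ steps. The expected completion time is $O(n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:Gnp}
{\sc Asynchronous voting on $G_{n,p}$.}
Let $k$ and $\varepsilon>0$ be fixed, let $np\ge\log^{1+\varepsilon}n$, and let $c=\frac1n\sum_vX_v(0)$. W.h.p.\ the graph $G_{n,p}$ is such that the following hold for both asynchronous processes.
\begin{enumerate}[(i)]
\item The process rounds $c$.
\item The expected completion time is $O(n^2)$.
\end{enumerate}
\end{theorem}

The remaining theorem of \cite{CRS} shows that rounding can fail without expansion. It has a proof of a few lines, which we include.

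\begin{theorem}\label{th:path}
{\sc Asynchronous voting on the ordered path.}
Suppose the first $an$ vertices of an $n$-vertex path hold $0$, the last $bn$ hold $2$, and the others hold $1$. Then $0$, $1$ and $2$ win with probabilities $a(1-b)$, $ab+(1-a)(1-b)$ and $(1-a)b$, up to $O(1/n)$.
\end{theorem}

Part (i) of Theorems \ref{th:Kn} and \ref{th:Gnp} comes from a single statement. Let $Q(v,w)=1/2m$ if $v$ and $w$ are adjacent, and $Q(v,w)=0$ otherwise. For $x\in\mathbb R^V$ put
\[
\cE(x)=\tfrac12\sum_{v,w}Q(v,w)(x_v-x_w)^2,\qquad
\Var(x)=\tfrac12\sum_{v,w}\mu_v\mu_w(x_v-x_w)^2 .
\]
We call $G$ a \emph{$\lambda$-expander} for the process if
\begin{equation}\label{eq:exp}
|\cE(x)-\Var(x)|\le\lambda\Var(x)\qquad\text{for all }x\in\mathbb R^V.
\end{equation}
For the vertex processes, the least such $\lambda$ is the second absolute eigenvalue of the simple random walk on $G$.

\begin{theorem}\label{th:main}
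{\sc Winning value on expanders.}
Consider any of the three processes on a $\lambda$-expander on which it reaches consensus almost surely. If $\lambda=o(1)$ and $\mu_{\max}\,k\log k=o(1)$, then the process rounds $c=\sum_v\mu_vX_v(0)$.
\end{theorem}

\paragraph{Previous proofs.}
The original paper \cite{CRS} treats the two graphs separately. On $K_n$ it removes extreme opinions until three are left, analyses the three-opinion process, and ends with a coupling. On $G_{n,p}$ it uses three phases of random walk comparisons, and has to keep small remnants of opinions under control.

Two later papers treat the asynchronous vertex process on expanders. For almost regular graphs, rounding is proved in \cite{CRS2} when $\lambda k=o(1)$ and $k=o(n/\log n)$. Berenbrink, Cooper, G\"otte, Hintze and Radzik \cite{BCGHR} prove it when $\lambda=o(1/\log^4n)$ and $k=o(n/\log^2n)$. Both show that only two opinions survive after $o(n^2)$ steps, which requires alternating between expansion estimates and couplings with pull voting. On such graphs Theorem~\ref{th:main} needs only $\lambda=o(1)$ and $k=o(n/\log n)$. Those papers also give time bounds and small failure probabilities which we do not recover.

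\paragraph{Outline of the proof.}
Let $F$ be the winning opinion, and let $j$ be the integer just above $c$. By convexity, $\E(F-j)_+$ is at most the expected average excess of the opinions over $j$ \emph{at any step we like}. It is therefore enough to find one step at which this excess is small in expectation. Whatever remains above $j$ at that step needs no further analysis.

We find the step using the mean square distance of the opinions from $j$. This quantity decreases across every edge whose ends differ by at least $2$, so there is an early step with few such edges. On an expander there cannot then be much weight on both sides of $j$. The average has barely moved from $c\le j$, so the excess over $j$ is small.

Several ingredients are known. The martingale property of the average and the comparison of an extreme opinion with pull voting are from \cite{CRS}. So is the short product argument in Section~\ref{sec:Kn}. Expander mixing was applied to this process in \cite{CRS2}. Quadratic potentials are standard in integer averaging \cite{KBS}, and one-sided quadratic potentials are used in \cite{BCGHR} to shrink the range of opinions. Convex supermartingales appear in other opinion models, for example in \cite{LL}. The square root potential of Section~\ref{sec:time} is from \cite{BGKM}. Our contribution is to use convexity in place of elimination when determining the winner. Everything is proved below, except for the matrix Chernoff inequality, which serves only to show that $G_{n,p}$ is an expander.

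\paragraph{Notation.}
We write $\av{x}=\sum_v\mu_vx_v$, so that $\Var(x)=\av{x^2}-\av{x}^2$. The weighted average opinion is $M(t)=\av{X(t)}$. The set of vertices holding $j$ is $A_j$, and $N_j=|A_j|$. We put $\mu(A)=\sum_{v\in A}\mu_v$, $Q(A,B)=\sum_{v\in A,w\in B}Q(v,w)$ and $y_+=\max(y,0)$. The extreme weights are $\mu_{\max}$ and $\mu_{\min}$. A prime denotes the value after one more step. Logarithms are natural, and w.h.p.\ means with probability $1-o(1)$ as $n\to\infty$.

\section{Basic properties of incremental voting}

The table shows that in all three processes
\begin{equation}\label{eq:rev}
\mu_v\Pr(v\text{ chooses }w)=hQ(v,w),
\end{equation}
which is symmetric in $v$ and $w$. Define the \emph{roughness} of a configuration by
\[
R=\sum_{v,w}Q(v,w)\,\bigl(|X_v-X_w|-1\bigr)_+ .
\]

\begin{lemma}\label{lem:convex}
{\sc Convex averages are supermartingales.}
\begin{enumerate}[(i)]
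\item $M(t)$ is a martingale.
\item If $f$ is convex, then $\av{f(X(t))}$ is a supermartingale. If consensus is reached almost surely, with winner $F$, then $\E f(F)\le\E\av{f(X(t))}$ for every $t$.
\item For any $j$, the average $\Psi=\av{(X-j)^2}$ satisfies $\E(\Psi'\mid X)=\Psi-hR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nabla f(y)=f(y+1)-f(y)$, and suppose $X_v<X_w$. If $v$ chooses $w$, then $f(X_v)$ changes by $\nabla f(X_v)$. If $w$ chooses $v$, then $f(X_w)$ changes by $-\nabla f(X_w-1)$. By \eqref{eq:rev} and linearity of expectation,
\[
\E\bigl(\av{f(X')}\mid X\bigr)=\av{f(X)}-h\!\!\sum_{(v,w):\,X_v<X_w}\!\! Q(v,w)\bigl[\nabla f(X_w-1)-\nabla f(X_v)\bigr].
\]
The bracket is zero for linear $f$ and non-negative for convex $f$. It equals $2(X_w-X_v-1)$ for $f(y)=(y-j)^2$. The last claim of (ii) follows by bounded convergence, since $\av{f(X(t))}\to f(F)$.
\end{proof}

\begin{lemma}\label{lem:mean}
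{\sc The average moves slowly.}
$\E(M(t)-M(0))^2\le t\,h\,\mu_{\max}$.
\end{lemma}

\begin{proof}
Condition on $X$, and let $\xi_v=X_v'-X_v$. The increment $\sum_v\mu_v\xi_v$ of $M$ has mean zero. The $\xi_v$ are independent in the synchronous case, and at most one is non-zero in the asynchronous case. Either way, the increment has second moment at most $\sum_v\mu_v^2\,\E\xi_v^2$. By \eqref{eq:rev} this is at most $h\mu_{\max}$. Now sum over the steps, as martingale increments are orthogonal.
\end{proof}

\section{The winning value on expanders: proof of Theorem~\ref{th:main}}

Let $T=\lceil 2k\log k+\mu_{\max}^{-1/2}\rceil$, so that $T\to\infty$ and $T\mu_{\max}\to0$. We may assume that $\lambda\le1/2$ and $2T\mu_{\max}\le1$. By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:mean}
\E(M(t)-c)^2\le2T\mu_{\max}\le1\qquad\text{for }t\le2T/h.
\end{equation}
Let $i=\lfloor c\rfloor$, $j=i+1$ and $\Psi=\av{(X-j)^2}$. We show that $\E(F-j)_+=o(1)$, using only that $j$ is an integer with $c\le j\le c+1$.

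\paragraph{Step 1. An early step with small roughness.}
For integers $0\le d\le k-1$ we have $k(d-1)_+\ge d^2-1$. Hence, by \eqref{eq:exp},
\[
kR\ \ge\ 2\cE(X)-1\ \ge\ \Var(X)-1\ =\ \Psi-(M-j)^2-1 .
\]
For $t\le 2T/h$, \eqref{eq:mean} and $\E M(t)=c$ give $\E(M(t)-j)^2\le2$. So Lemma~\ref{lem:convex}(iii) yields
\[
\E\Psi(t+1)-3\le(1-h/k)\,(\E\Psi(t)-3).
\]
As $\Psi(0)\le k^2$, we get $\E\Psi(T/h)\le3+k^2e^{-T/k}\le4$. In each of the next $T/h$ steps, $\E\Psi$ falls by $h\,\E R$, and it stays non-negative. So there is a deterministic $t\in[T/h,2T/h)$ with
\begin{equation}\label{eq:good}
\E\Psi(t)\le4,\qquad \E R(t)\le4/T.
\end{equation}

\paragraph{Step 2. Small roughness forces a small excess.}
Fix any configuration, and let $L=\{v:X_v<j\}$ and $U=\{v:X_v>j\}$. Put $x=\one_L-\one_U$ and $y=\one_L+\one_U$. The squared differences of $x$ and $y$ agree except on pairs with one vertex in each set, so
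\[
\cE(x)-\cE(y)=4Q(L,U),\qquad \Var(x)-\Var(y)=4\mu(L)\mu(U).
\]
Both variances are at most $1$, and opinions in $L$ and $U$ differ by at least $2$. Thus \eqref{eq:exp} gives
\[
\mu(L)\mu(U)\le Q(L,U)+\lambda\le R+\lambda .
\]
Let $u=\av{(X-j)_+}$ be the excess over $j$, and $l=\av{(j-X)_+}$ the deficit. By Cauchy--Schwarz, $u^2\le\Psi\mu(U)$ and $l^2\le\Psi\mu(L)$. So $\min(u,l)^4\le\Psi^2(R+\lambda)$. Since $u-l=M-j\le M-c$, we conclude that
\begin{equation}\label{eq:static}
u\le\Psi^{1/2}(R+\lambda)^{1/4}+|M-c| .
\end{equation}

\paragraph{Step 3. The winner.}
Apply Lemma~\ref{lem:convex}(ii) to $f(y)=(y-j)_+$ at the step $t$ of \eqref{eq:good}. By \eqref{eq:static}, H\"older's inequality and \eqref{eq:mean},
\[
\E(F-i-1)_+\ \le\ \E u(t)\ \le\ 2\,(4/T+\lambda)^{1/4}+\sqrt{2T\mu_{\max}}\ =\ o(1).
\]
Reflecting the opinions by $y\mapsto k+1-y$ gives the same bound for $\E(i-F)_+$. Let $\tilde F$ be the element of $\{i,i+1\}$ nearest to $F$. We have shown that $\E|F-\tilde F|=o(1)$. Both variables are integers, so $F=\tilde F$ w.h.p. Finally $\E F=c$ by Lemma~\ref{lem:convex}(i), and so
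\[
\Pr(\tilde F=i+1)=\E\tilde F-i=c-i+o(1).
\]
This is \eqref{eq:round}. \qed

\section{Completion time}\label{sec:time}

The next lemma is needed only for part (ii) of Theorems \ref{th:Kn} and \ref{th:Gnp}, and for almost sure consensus on $K_n$. In \cite{CRS} such bounds are deduced from known results on pull voting. We prove them directly.

\begin{lemma}\label{lem:time}
{\sc Completion time.}
Suppose the process is asynchronous on a $\frac12$-expander with $\mu_{\max}\le\frac32\mu_{\min}$, or synchronous on $K_n$ with $n\ge3$. Then its expected completion time is at most $256\,kn/h$.
\end{lemma}

\begin{proof}
Let $s<\ell$ be the extreme opinions at the start, and let $z=\min\{\mu(A_s),\mu(A_\ell)\}\le1/2$. We show that while $z>0$,
\begin{equation}\label{eq:sqrt}
\E(\sqrt{z'}\mid X)\le\sqrt z-\frac{h}{256\,n}.
\end{equation}
Summing over the steps, $z$ then reaches $0$ within $256\,n/h$ expected steps. An extreme opinion cannot return once it is lost, so fewer than $k$ repetitions complete the process.

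Condition on $X$. By symmetry, assume $z=\mu(A)$ with $A=A_\ell$. Apply the next step's choices to the $0/1$ configuration $\one_A$, and let $z+\Delta$ be the resulting weight of the ones. A vertex which chooses outside $A$ cannot hold $\ell$ afterwards, so $z'\le z+\Delta$. By Lemma~\ref{lem:convex}(i), $\E\Delta=0$. Put $\sigma^2=\E\Delta^2$. We claim that
\[
\E\Delta^3\le\mu_{\max}\sigma^2\qquad\text{and}\qquad\sigma^2\ge\frac{hz}{8n}.
\]
In the asynchronous case, $|\Delta|\le\mu_{\max}$, which gives the first bound. For the second, \eqref{eq:rev}, \eqref{eq:exp} and $\mu_{\min}\ge2/(3n)$ give
\[
\sigma^2\ge2h\mu_{\min}\,\cE(\one_A)\ge h\mu_{\min}\,z(1-z)\ge hz/(3n).
\]
In the synchronous case, $\Delta$ is a sum of independent centred terms, one for each vertex, bounded by $\mu_{\max}=1/n$ in absolute value. Their second and third moments add, which gives the first bound. At least $n/2$ vertices lie outside $A$, and each chooses in $A$ with probability in $[z,3/4]$. Each of them contributes at least $z/(4n^2)$ to $\sigma^2$, which gives the second bound.

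By Taylor's theorem, $\sqrt{1+y}\le1+y/2-y^2/8+y^3/16$ for $y\ge-1$. Take $y=\Delta/z$, and note that $\mu_{\max}\le\frac32z$. Then
\[
\E\sqrt{z'}\le\sqrt z\left(1-\frac{\sigma^2}{8z^2}+\frac{\mu_{\max}\sigma^2}{16z^3}\right)
\le\sqrt z-\frac{\sigma^2}{32z^{3/2}}\le\sqrt z-\frac{h}{256\,n\sqrt z},
\]
and \eqref{eq:sqrt} follows.
\end{proof}

\section{Asynchronous voting on $G_{n,p}$: proof of Theorem~\ref{th:Gnp}}

It remains to check expansion. The Laplacian of $G_{n,p}$ is a sum of independent terms $I_{vw}(e_v-e_w)(e_v-e_w)^{\top}$, where $I_{vw}$ indicates the edge $vw$. Restrict these to the orthogonal complement of the constant vectors. There they are positive semidefinite with norm at most $2$, and their sum has expectation $np$ times the identity. Apply Lemma~\ref{lem:chernoff} with $\delta=\sqrt{12\log n/(np)}=o(1)$. With probability at least $1-2/n$, uniformly over $x\in\mathbb R^V$,
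\[
\sum_{vw\in E}(x_v-x_w)^2=(1+o(1))\,p\sum_{v<w}(x_v-x_w)^2 .
\]
Fix such a graph, which is necessarily connected. Taking $x=e_v$ shows that all degrees are $(1+o(1))np$. So $2m=(1+o(1))n^2p$, and $\mu_v=(1+o(1))/n$ in both processes. Dividing the display by $2m$ now gives \eqref{eq:exp} with $\lambda=o(1)$.

By Theorem~\ref{th:main} the process rounds $M(0)$. Since $k$ is fixed, $M(0)=c+o(1)$, which proves (i). Part (ii) is Lemma~\ref{lem:time} with $h=1/n$. \qed

\section{Synchronous voting on $K_n$: proof of Theorem~\ref{th:Kn}}\label{sec:Kn}

Here $\mu_v=1/n$. With loops $\cE=\Var$, and without loops $\cE=\frac{n}{n-1}\Var$. So $\lambda\le1/(n-1)$, and (i) follows from Theorem~\ref{th:main}.

For (ii) we use the product argument of \cite[Section 5.1]{CRS}. Let $s$ and $\ell$ be the extreme opinions, and suppose $\ell\ge s+3$. Then $N_s'$ counts the vertices of $A_s\cup A_{s+1}$ which choose in $A_s$, and $N_\ell'$ counts the vertices of $A_{\ell-1}\cup A_\ell$ which choose in $A_\ell$. These two groups are disjoint, so the counts are independent given $X$. With or without loops,
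\[
\E(N_s'N_\ell'\mid X)\le N_s\,\frac{N_s+N_{s+1}}n\cdot N_\ell\,\frac{N_{\ell-1}+N_\ell}n\le\frac{N_sN_\ell}4 .
\]
Thus both extremes survive $t$ steps with probability at most $n^24^{-t}$. One of them is lost within $O(\log n)$ steps, both in expectation and with probability at least $1-1/n$. Repeating this at most $k$ times leaves at most three consecutive opinions after $O(k\log n)$ steps, both in expectation and with probability at least $1-k/n=1-o(1)$. Lemma~\ref{lem:time}, applied to three opinions, bounds the expected remaining time by $O(n)$. The total is $O(k\log n+n)=O(n)$. \qed

\section{Asynchronous voting on the path: proof of Theorem~\ref{th:path}}

The opinions stay in non-decreasing order along the path. Let $\alpha=\mu(A_0)$ and $\beta=\mu(A_2)$. We claim that $Y=\alpha(1-\beta)$ is a martingale. By \eqref{eq:rev}, the two updates across an edge with opinions $0,1$ have opposite expected effects on $\alpha$, and they leave $\beta$ fixed. The same holds for an edge with opinions $1,2$, with $\alpha$ and $\beta$ exchanged. If an edge has opinions $0,2$, then no vertex holds $1$, so $\alpha=1-\beta$. Its two updates contribute $-(1-\beta)h/2m$ and $\alpha h/2m$ to the drift of $Y$, and these cancel.

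At consensus, $Y$ is the indicator that $0$ wins. Hence $\Pr(0\text{ wins})=Y(0)=a(1-b)+O(1/n)$. By symmetry $\Pr(2\text{ wins})=(1-a)b+O(1/n)$, and $1$ wins otherwise. \qed

\section{Concluding comments}

The winner of incremental voting can be identified without knowing when any opinion disappears. This is why Theorem~\ref{th:main} needs no relation between $\lambda$ and $k$. For example, on $G_{n,p}$ the process rounds the weighted average $M(0)$ whenever $np/\log n\to\infty$ and $k=o(n/\log n)$.

The price is a modest error term, of order $\lambda^{1/4}+\mu_{\max}^{1/8}+\sqrt{\mu_{\max}k\log k}$. Step 1 of the proof needs only a spectral gap, but Step 2 needs $\lambda=o(1)$. The argument therefore does not establish rounding on expanders of bounded degree.

\begin{thebibliography}{99}

\bibitem{BCGHR} P.~Berenbrink, C.~Cooper, T.~G\"otte, L.~Hintze and T.~Radzik. Discrete incremental voting: new bounds for general graphs and expanders. arXiv:2606.06381, 2026.

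\bibitem{BGKM} P.~Berenbrink, G.~Giakkoupis, A.-M.~Kermarrec and F.~Mallmann-Trenn. Bounds on the voter model in dynamic networks. \emph{ICALP 2016}. arXiv:1603.01895.

\bibitem{CEOR} C.~Cooper, R.~Els\"asser, H.~Ono and T.~Radzik. Coalescing random walks and voting on connected graphs. \emph{SIAM J. Discrete Math.} 27 (2013), 1748--1758.

\bibitem{CRS} C.~Cooper, T.~Radzik and T.~Shiraga. Discrete incremental voting. arXiv:2305.15632, May 2023 (the version whose numbering is used here). Also \emph{OPODIS 2023}, LIPIcs 286, 10:1--10:22.

\bibitem{CRS2} C.~Cooper, T.~Radzik and T.~Shiraga. Discrete incremental voting on expanders. arXiv:2409.12615, 2024.

\bibitem{CR} C.~Cooper and N.~Rivera. The linear voting model. \emph{ICALP 2016}.

\bibitem{HP} Y.~Hassin and D.~Peleg. Distributed probabilistic polling and applications to proportionate agreement. \emph{Information and Computation} 171 (2001), 248--268.

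\bibitem{KBS} A.~Kashyap, T.~Ba\c{s}ar and R.~Srikant. Quantized consensus. \emph{Automatica} 43 (2007), 1192--1203.

\bibitem{LL} N.~Lanchier and H.-L.~Li. Consensus in the Hegselmann--Krause model. arXiv:2111.14291, 2021.

\bibitem{Tropp} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012), 389--434.

\end{thebibliography}

\appendix
\section{The tool used for $G_{n,p}$}

The following is \cite[Theorem 1.1]{Tropp}, with both Chernoff factors bounded by $e^{-\delta^2/3}$.

\begin{lemma}[Matrix Chernoff inequality]\label{lem:chernoff}
Let $S$ be a finite sum of independent random positive semidefinite $D\times D$ matrices, each of norm at most $B$ almost surely. Suppose $\E S=\nu I$. For $0\le\delta\le1$, the probability that $S$ has an eigenvalue outside $[(1-\delta)\nu,(1+\delta)\nu]$ is at most $2D\exp(-\delta^2\nu/(3B))$.
\end{lemma}

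\end{document}
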